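\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\He}{\mathcal{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ff}{\mathfrak{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Tf}{\mathcal{T}_{\mathrm{fin}}}
\newcommand{\Pt}{\mathcal{P}}
\newcommand{\m}{\mathfrak{m}}
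\newcommand{\kos}{/\!\!/}
\newcommand{\aff}{\mathrm{aff}}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\unr}{unr}

\title[Hecke modules and singularity categories]{Pro-$p$ Iwahori-Hecke modules and singularity categories in arbitrary rank and residue characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a split reductive group over a non-archimedean local field with residue field $\F_q$ of characteristic $p$, and let $\Ho(\He_G)$ be the homotopy category of modules over its pro-$p$ Iwahori-Hecke algebra. For odd $p$ and $G=\GL_2$ or $\PGL_2$, Dupr\'e identified $\Ho(\He_G)$ with the singularity category of a scheme of semisimple Galois representations. We remove the hypothesis on $p$, and we obtain an equivalence for $\SL_2$ with a twisted quotient stack whose automorphism groups account for the $L$-packets. We then show that semisimple rank one is the optimal range: for $q>3$, the category $\Ho(\He_G)$ is the singularity category of a scheme if and only if $G$ has semisimple rank at most one. For irreducible root systems we treat every $q$, and the only further case is type $A_2$ with $q=2$.
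\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a non-archimedean local field $\Ff$ whose residue field $\F_q$ has characteristic $p$, and put $k=\overline{\F}_p$. To a split connected reductive group $\G$ over $\Ff$, with $G=\G(\Ff)$, one attaches the pro-$p$ Iwahori-Hecke algebra $\He_G$ over $k$. This ring is Gorenstein and usually has infinite global dimension \cite{OS}. Killing its modules of finite projective dimension leaves a triangulated category $\Ho(\He_G)$, the homotopy category of Hovey's model structures \cite{Hov}.

Gro{\ss}e-Kl\"onne \cite{GK} matched $n$-dimensional simple supersingular modules for $\GL_n$ with irreducible Galois representations. For $n=2$ and odd $p$, P\'epin and Schmidt \cite{PS} recovered this bijection from a morphism to a scheme of semisimple Galois representations, which for $\Ff=\mathbb{Q}_p$ is the one in \cite{DEG}. Dupr\'e \cite[Theorem B]{Dup26} then constructed a functor from $\Ho(\He_G)$ to the singularity category of such a scheme, and proved that it is an equivalence for $\GL_2$ and $\PGL_2$. His theorem has three restrictions: $p$ is odd, the functor for $\SL_2$ is not an equivalence, and the semisimple rank is one. We remove the first two and prove that the third cannot be removed.

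In Section \ref{sec:rankone} we construct, for every $p$, a scheme $X_q$ whose $k$-points are the semisimple two-dimensional Galois representations. For odd $p$ it is the scheme of \cite{PS}. The group $D$ of characters of $\Ff^\times$ acts on it by twisting. We let $X_{q,\PGL_2}$ be a fibre of the determinant, with one disjoint point $\Spec k[\varepsilon]/(\varepsilon^2)$ added when $p=2$.

\begin{thmx}[Theorems \ref{thm:GL2} and \ref{thm:SL2}]\label{thmA}
For every $p$ there are triangle equivalences
\[
\Ho(\He_{\GL_2})\simeq\Sing(X_q),\qquad \Ho(\He_{\PGL_2})\simeq\Sing(X_{q,\PGL_2}),\qquad \Ho(\He_{\SL_2})\simeq\Sing^{\mathrm{tw}}([X_q/D]).
\]
They send the simple supersingular modules of infinite projective dimension to skyscraper sheaves, and they put these modules in bijection with
\begin{enumerate}
\item the nodal $k$-points of $X_q$, resp.\ $X_{q,\PGL_2}$, for $\GL_2$, resp.\ $\PGL_2$;
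\item the pairs $(x,\tau)$, where $x$ is a singular point of $[X_q/D]$ and $\tau$ is an irreducible twisted representation of its automorphism group, for $\SL_2$. The fibres of $(x,\tau)\mapsto x$ are the $L$-packets of \cite{Koz16}.
\end{enumerate}
\end{thmx}

The twist comes from an explicit double cover of $D[2]$, and there is none when $p=2$. An abstract description of $\Ho(\He_{\SL_2})$ was already given in \cite[Theorem A]{Dup26}; what is new for this group is the equivalence with the Galois side.

One would next like such a theorem for $\GL_n$, or for all split groups. Our main result shows that this fails even if one gives up every link with Galois representations. Say that $\G$ satisfies (S) if there is a $k$-linear triangle equivalence $\Ho(\He_G)\simeq\Sing(X)$ for some separated Noetherian $k$-scheme $X$.

\begin{thmx}\label{thmB}
Let $\G$ be a split connected reductive group with root system $\Phi$.
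\begin{enumerate}
\item If $q>3$, then $\G$ satisfies {\upshape(S)} if and only if its semisimple rank is at most one.
\item If $\Phi$ is irreducible and $q$ is arbitrary, then $\G$ satisfies {\upshape(S)} if and only if $\Phi$ has type $A_1$, or $\Phi$ has type $A_2$ and $q=2$.
\end{enumerate}
In particular, $\GL_n$ satisfies {\upshape(S)} exactly when $n\le2$ or $(n,q)=(3,2)$.
\end{thmx}

Nothing is assumed about $p$, the isogeny type, or the singularities of $X$. The bound $q>3$ in (i) is sharp. The groups that we leave undecided are described in Remark \ref{rem:open}.

To prove Theorem \ref{thmB}, we first show that Ext groups of finite-dimensional Hecke modules grow polynomially. By theorems of Martsinkovsky and Gulliksen this forces $X$ to be locally a complete intersection. Every finite-dimensional module that is nonzero in $\Ho(\He_G)$ is then detected by a thick subcategory of $2$-periodic Calabi-Yau objects. This property descends to Levi subgroups. We contradict periodicity in types $A_2$, $B_2$, $G_2$, $A_3$, and the Calabi-Yau property in type $A_1\times A_1$. Since $X$ need not be affine, a finite-dimensional module need not have finite support on $X$, so one non-periodic module would not suffice. We get round this with a Hecke analogue of the Green correspondence (Proposition \ref{prop:green}), which also extends the reduction to vertices in \cite[\S3.1]{Dup26}.

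\subsection*{Conventions and notation}
We fix a uniformiser $\varpi$ and an embedding $\F_q\subset k$, and write $\psi:\F_q^\times\to k^\times$ for the resulting character. Modules are left modules. Results on right modules are transported by the anti-involution $T_w\mapsto T_{w^{-1}}$. The shift of a triangulated category is $\Sigma$, and $(-)^*$ is the $k$-linear dual. An object $K$ is \emph{periodic} if $\Sigma^nK\cong K$ for some $n>0$, and \emph{$2$-periodic} if $\Sigma^2K\cong K$.

\section{Preliminaries}

\subsection{Assumptions and notation for $\G$}
Fix a split maximal torus $\mathbf T$, with finite Weyl group $W_0$, and a chamber $C$ of its apartment in the semisimple building. Let $W=W_\aff\rtimes\Omega$ be the extended affine Weyl group, $S$ its set of simple reflections, and $\widetilde W$ the usual extension of $W$ by $T(\F_q)$. The cocharacter lattice $\Lambda$ of the connected centre has finite index in $\Omega$. It embeds in the centre of $\widetilde W$ by $\lambda\mapsto\lambda(\varpi)$.

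For a facet $F\subset\overline C$, let $S_F\subset S$ be the set of reflections fixing $F$. The stabiliser of $F$ in $W$ is $W_F^\dagger=W_F\rtimes\Omega_F$, where $W_F=\langle S_F\rangle$. If $x$ is a special vertex then $\Omega_x=\Lambda$. We fix a special vertex $x_0$ of $C$, and a set $\mathcal F=\bigsqcup_i\mathcal F_i$ of facets in $\overline C$ which contains $x_0$ and represents the $G$-orbits of facets. Here $i$ is the dimension.

\subsection{Hecke algebras}
The algebra $\He=\He_G$ has a basis $T_w$ $(w\in\widetilde W)$, with $T_wT_{w'}=T_{ww'}$ when lengths add. A character $\xi$ of $T(\F_q)$ defines an idempotent $e_\xi$, and for a $W_0$-orbit $\gamma$ the sum $e_\gamma=\sum_{\xi\in\gamma}e_\xi$ is central. We lift each $s\in S$ inside the image of the $\SL_2$ attached to its root $\alpha$, in such a way that the lifts of $S_{x_0}$ satisfy the braid relations. Then
\begin{equation}\label{eq:quad}
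T_se_\xi=e_{s\xi}T_s,\qquad T_s^2e_\xi=\begin{cases}-T_se_\xi&\text{if }\xi\circ\alpha^\vee=1,\\0&\text{otherwise.}\end{cases}
\end{equation}
The ring $\He$ is a finite module over its centre $Z(\He)$, which is a finitely generated $k$-algebra \cite{Vig05}.

If $J\subset S$ generates a finite group, let $\He_J$ be the self-injective subalgebra generated by $T(\F_q)$ and the $T_s$ with $s\in J$. Put $\He_J[\Lambda]=\He_J\otimes k[\Lambda]$ and $\He_F=\He_{S_F}$. The subalgebra $\He_F^\dagger$ attached to $W_F^\dagger$ is a crossed product of $\He_F$ with $\Omega_F$. By \cite{OS}, the rings $\He$ and $\He_F^\dagger$ are Gorenstein, and $\He$ is free over $\He_F^\dagger$ on both sides. Write $\Ind_F$ and $\Res_F$ for induction and restriction. By \cite[Theorem 3.12]{OS}, every module $K$ has a finite resolution
\begin{equation}\label{eq:OS}
\cdots\longrightarrow\bigoplus_{F\in\mathcal F_1}\Ind_F(\Res_FK\otimes\epsilon_F)\longrightarrow\bigoplus_{x\in\mathcal F_0}\Ind_x\Res_xK\longrightarrow K\longrightarrow0,
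\end{equation}
where $\epsilon_F$ is the orientation character. If $e_\gamma\He_F$ is semisimple and $\Omega_F$ has no $p$-torsion, then $e_\gamma\He_F^\dagger$ has finite global dimension. If this holds for all $F$, then $e_\gamma\He$ has finite global dimension by \eqref{eq:OS}.

\subsection{Gorenstein rings and homotopy categories}
For the following facts see \cite{Hov,Buch,Kra}. Over a Gorenstein ring $R$, finite projective dimension is equivalent to finite injective dimension; we call such modules \emph{trivial}. The category $\Ho(R)$ is the stable category of Gorenstein projective modules, and also the homotopy category of acyclic complexes of injectives. Bounded complexes of modules define objects of it, and short exact sequences give triangles. We write $[M,N]$ for its morphisms and put $[M,N]_*=\bigoplus_n[M,\Sigma^nN]$. For modules, $[M,\Sigma^nN]=\Ext_R^n(M,N)$ when $n\gg0$.

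The compact objects form the idempotent completion of Buchweitz's singularity category $D_{\mathrm{sg}}(R)$. If $K$ is compact, then $K\oplus\Sigma K$ is represented by a finitely generated Gorenstein projective module. An exact functor which preserves trivial modules descends to homotopy categories. In particular, an adjoint pair of exact functors descends to an adjoint pair.

For central $z$, let $K\kos z$ be the cone of $z$ on $K$. For a sequence $\mathbf z$, define $K\kos\mathbf z$ by iteration. We will often use the following observation:
\begin{equation}\label{eq:kos}
\text{if $z$ is nilpotent on $N$ and $[N,K]_*\ne0$, then $[N,K\kos z]_*\neq0$.}
\end{equation}
We write $\Lambda-1$ for the sequence of elements $\lambda-1$, with $\lambda$ running over a basis of $\Lambda$.

\section{The category $\Ho(\He)$ in terms of facets}

\subsection{Growth of Ext groups}
The next lemma is a form of the two-sided Coxeter complex of \cite{LS}. We include a proof valid for our algebras.

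\begin{lem}\label{lem:cox}
Let $J\subset S$ generate a finite group, with $r=|J|\ge1$. There is an automorphism $\phi$ of $\He_J$ such that every $\He_J$-module $m$ lies in an exact sequence
\[
0\to\phi^*m\to C^0(m)\to\cdots\to C^{r-1}(m)\to m\to0,\qquad C^i(m)=\bigoplus_{J'\subset J,\ |J'|=i}\He_J\otimes_{\He_{J'}}m,
\]
whose last map is, up to signs, the sum of the action maps.
\end{lem}

\begin{proof}
The signed projections make the $C^i(\He_J)$, for $0\le i\le r$, into a complex of bimodules. As a right module, $\He_J\otimes_{\He_{J'}}\He_J$ is free on the $T_w\otimes1$ with $ws>w$ for all $s\in J'$. Filter by the length of $w$. In the associated graded complex, the summand indexed by $w$ is $\He_J$ tensored with the cube complex on the subsets of $\{s\in J:ws>w\}$. This is exact unless $w$ is the longest element.

The cohomology is therefore concentrated in degree $0$ and is free of rank one on the right. By symmetry it is also free of rank one on the left, so it is the twist of $\He_J$ by an automorphism. The augmented complex splits as a complex of right modules, and we may tensor it with $m$.
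\end{proof}

\begin{prop}\label{prop:growth}
For finite-dimensional $\He$-modules $M$ and $N$, the numbers $\dim\Ext^n_\He(M,N)$ are bounded by a polynomial in $n$.
\end{prop}

\begin{proof}
We first show, by induction on $r=|J|$, that
\[
\dim\Ext^n_{\He_J}(m,m')\le c_J\,\dim m\,\dim m'\,(n+1)^r
\]
for a constant $c_J$. For $r=0$ the algebra is semisimple. Otherwise, splice the sequences of Lemma \ref{lem:cox} for $m,\phi^*m,\phi^{*2}m,\dots$. This resolves $m$ by modules induced from smaller subalgebras, of dimension at most a constant times $\dim m$. Shapiro's lemma and the hyper-Ext spectral sequence give the bound.

The trivial module for the finitely generated abelian group $\Omega_F$ has a free resolution with ranks of polynomial growth. The Hochschild-Serre spectral sequence
\[
H^i(\Omega_F,\Ext^j_{\He_F}(m,m'))\Rightarrow\Ext^{i+j}_{\He_F^\dagger}(m,m')
\]
then gives polynomial growth over $\He_F^\dagger$. Now apply \eqref{eq:OS}.
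\end{proof}

Let $\Tf\subset\Ho(\He)$ be the thick subcategory generated by the finite-dimensional modules. For a maximal ideal $\m\subset Z(\He)$, let $\T_\m$ be the one generated by the simple modules killed by $\m$.

\begin{lem}\label{lem:fin}
The category $\Tf$ is the orthogonal direct sum of the $\T_\m$. A compact object $K$ lies in $\Tf$ if and only if $[K,K]$ is finite-dimensional. In that case $\dim[K,\Sigma^nK]$ is bounded by a polynomial in $n\ge0$.
\end{lem}

\begin{proof}
Morphisms between compact objects form finite $Z(\He)$-modules, and each object of $\T_\m$ is killed by a power of $\m$. This gives the decomposition and shows that $\Tf$ has finite-dimensional morphism spaces. The growth bound follows from Proposition \ref{prop:growth}.

Conversely, suppose that $[K,K]$ is finite-dimensional and that $K$ is a summand of a finitely generated module $M$. Let $\mathbf z$ generate the annihilator of $K$ in $Z(\He)$, an ideal of finite codimension. Then $K$ is a summand of $K\kos\mathbf z$, and hence of $M\kos\mathbf z$. The latter is a Koszul complex with finite-dimensional cohomology.
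\end{proof}

\subsection{Cuspidal modules}
Let $x\in\mathcal F_0$ be special, so that $\He_x^\dagger=\He_x[\Lambda]$.

\begin{defn}
An $\He_x^\dagger$-module is \emph{cuspidal} if it is trivial over $\He_J[\Lambda]$ for every $J\subsetneq S_x$. An $\He_x$-module is \emph{cuspidal} if it is projective over $\He_J$ for every $J\subsetneq S_x$.
\end{defn}

We regard $\He_x$-modules as $\He_x^\dagger$-modules with trivial action of $\Lambda$. By the Koszul resolution of $k$ over $k[\Lambda]$, this preserves both triviality and cuspidality. The following result is modelled on the Green correspondence for finite groups, in the form of the Burry-Carlson-Puig theorem.

\begin{prop}\label{prop:green}
Let $m$ be a cuspidal $\He_x^\dagger$-module and put $Y=\Ind_xm$. Then the following hold in the homotopy categories.
\begin{enumerate}
\item The unit $m\to\Res_xY$ is an isomorphism, and $\Res_FY=0$ for all $F\in\mathcal F\setminus\{x\}$.
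\item If $m$ is a direct summand of $\Res_xK$, then $Y$ is a direct summand of $K$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Each double coset $W_F^\dagger dW_x^\dagger$ spans an $(\He_F^\dagger,\He_x^\dagger)$-subbimodule of $\He$. Take $d$ of minimal length and put $J=S_F\cap dS_xd^{-1}$. By Kilmoyer's theorem, $W_F\cap dW_xd^{-1}=\langle J\rangle$. Since $W_x^\dagger=W_x\times\Lambda$ with $\Lambda$ central, it follows that $W_F^\dagger\cap dW_x^\dagger d^{-1}=\langle J\rangle\times\Lambda$.

Every element of the double coset is uniquely of the form $udv$, with $v\in W_x^\dagger$ and $u$ in a set of minimal-length representatives of $W_F^\dagger/\langle J\rangle\Lambda$, and lengths add. The corresponding summand of $\Res_FY$ is thus
\[
\He_F^\dagger\otimes_{\He_J[\Lambda]}{}^d\bigl(m|_{\He_{d^{-1}Jd}[\Lambda]}\bigr).
\]
It is trivial unless $d^{-1}Jd=S_x$. In that case $dW_xd^{-1}$ fixes $F$, so $F=dx$. By the choice of $\mathcal F$ we then have $F=x$ and $d\in W_x^\dagger$, and the summand is $m$.

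(ii) By (i) and adjunction, $[\Ind_F(-),Y]_*=0$ for $F\ne x$ in $\mathcal F$. Hence \eqref{eq:OS} shows that restriction $[K,Y]\to[\Res_xK,m]$ is bijective. The retraction $\Res_xK\to m$ therefore lifts to a map $K\to Y$. The inclusion $m\to\Res_xK$ is adjoint to a map $Y\to K$. The composite $Y\to K\to Y$ restricts to the identity of $m$, so it is the identity.
\end{proof}

\begin{cor}\label{cor:vertices}
Suppose that $\Phi$ has type $A$. Suppose also that, for every facet $F$ of positive dimension, $e_\gamma\He_F$ is semisimple and $e_\gamma\He_F^\dagger$ has finite global dimension. Then restriction is an equivalence
\[
\Ho(e_\gamma\He)\simeq\prod_{x\in\mathcal F_0}\Ho(e_\gamma\He_x[\Lambda]).
\]
\end{cor}

\begin{proof}
All vertices are special and all $e_\gamma\He_x^\dagger$-modules are cuspidal. The unit of the adjunction with $\bigoplus_x\Ind_x$ is invertible by Proposition \ref{prop:green}(i), and the counit is invertible by \eqref{eq:OS}.
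\end{proof}

\begin{lem}\label{lem:periodic}
Let $n$ and $m$ be finite-dimensional $\He_x$-modules with $[n,m]_*\ne0$. If $n$ is cuspidal and $m$ is indecomposable and periodic, then $m$ is cuspidal.
\end{lem}

\begin{proof}
Linear duality, combined with the anti-involution, preserves cuspidality. We may therefore assume instead that $[m,n]_*\neq0$. Apply Lemma \ref{lem:cox} with $J=S_x$ and put $m_j=\Sigma^{jr}\phi^{*j}m$. We obtain maps $t_j:m_j\to m_{j+1}$ whose cones are built from modules induced from the $\He_{J'}$ with $J'\subsetneq J$. Each $[t_j,n]_*$ is thus bijective, and all composites of the $t_j$ are nonzero.

As $m$ is periodic, the $m_j$ are represented by indecomposable modules of bounded dimension. The Harada-Sai lemma says that a sufficiently long composite of non-isomorphisms between such modules vanishes. Hence some $t_j$ is an isomorphism. But $t_j$ vanishes on restriction to each maximal proper $\He_{J'}$, since the last map in Lemma \ref{lem:cox} splits over $\He_{J'}$. So $m_j$ is cuspidal. Untwisting $m_j\cong m_{j+1}$ gives $m\cong\Sigma^r\phi^*m$. Therefore $m\cong m_j$ is cuspidal.
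\end{proof}

\section{The singularity category of semisimple Galois representations}\label{sec:rankone}

\subsection{Singularity categories}
Following Krause \cite{Kra}, we let $\Sing(X)$ be the homotopy category of acyclic complexes of injective quasi-coherent sheaves on a separated Noetherian scheme $X$. Coherent sheaves define compact objects, and the compact objects form the idempotent completion of $D^b(\mathrm{Coh}\,X)/\mathrm{Perf}(X)$ \cite[Theorem 1.1]{Kra}.

Let $Y\subset X$ be closed, with open complement $j$. For a complex of injectives $\mathcal I$, the sections supported on $Y$ form a subcomplex in a termwise split exact sequence
\begin{equation}\label{eq:supp}
0\to\mathcal I_Y\to\mathcal I\to j_*j^*\mathcal I\to0 .
\end{equation}
Thus an object which vanishes outside $Y$ is represented by a complex supported on $Y$.

We define singularity categories of equivariant sheaves in the same way. We need the following equivariant form of Orlov's locality theorem \cite{Orl}.

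\begin{lem}\label{lem:excision}
Let $L:U\to X$ be a flat affine morphism of separated $k$-schemes of finite type, equivariant for a finite linearly reductive group scheme. Let $Y\subset X$ be an invariant closed subscheme such that $X\setminus Y$ and $U\setminus L^{-1}Y$ are regular. If $L$ is \'etale along $L^{-1}Y$ and $L^{-1}Y\to Y$ is an isomorphism, then $L_*$ is an equivalence of equivariant singularity categories.
\end{lem}

\begin{proof}
The functor $L_*$ is exact and preserves injectives. By linear reductivity, an equivariant sheaf is injective if and only if its underlying sheaf is, and splittings and contracting homotopies can be made equivariant by averaging. Acyclic complexes of injectives on the regular complements are contractible. By \eqref{eq:supp}, the two singularity categories may therefore be computed with sheaves supported on $L^{-1}Y$ and on $Y$. On these sheaves $L_*$ is an equivalence of abelian categories, because $L$ identifies all the infinitesimal neighbourhoods.
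\end{proof}

\subsection{The scheme of semisimple Galois representations}
We give a version of the constructions of \cite{DEG,PS} which does not depend on the parity of $q$. Let $\Gamma=\Hom(\F_q^\times,k^\times)$ and $D=\Gamma\times\Gm$. The points of $D$ are the smooth characters of $\Ff^\times$, the second coordinate being the value at $\varpi$. We view them as Galois characters with the normalisations of \cite[\S2]{PS}, so that $(\psi,1)$ is the fundamental character $\omega_f$.

The component of $D^2$ indexed by $(\eta_1,\eta_2)\in\Gamma^2$ has coordinates $z_1,z_2$. Embed it in $\mathbb P^1\times\Gm$ by $(z_1,Z)$, where $Z=z_1z_2$. The boundary consists of the two sections $z_1=0$ and $z_2=0$. For each $\xi=(\xi_1,\xi_2)\in\Gamma^2$, glue the section $z_1=0$ of the component $(\xi_1\psi,\xi_2)$ transversally to the section $z_2=0$ of the component $(\xi_1,\xi_2\psi)$, respecting $Z$. Call the resulting double curve $\nu_\xi$. We obtain a scheme $\widetilde X$ whose connected components are products of $\Gm$ with a cycle of $q-1$ lines.

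Exchanging the factors of $D^2$ extends to an involution $s$ of $\widetilde X$, with $s\nu_\xi=\nu_{s\xi}$. We put
\[
X_q=\widetilde X/\langle s\rangle .
\]
The diagonal action of $D$ and the product map $D^2\to D$ induce an action of $D$ on $X_q$ and a morphism $\det:X_q\to D$. On $\nu_\xi$ the determinant is $(\psi\xi_1\xi_2,Z)$.

Call $\xi$ \emph{regular} if $\xi_1\ne\xi_2$, and put
\[
A=k[X_1,X_2]/(X_1X_2),\qquad B=A[Z^{\pm1}].
\]
If $\xi$ is not regular, then $s$ exchanges the two branches along $\nu_\xi$. The invariants of $A$ under this exchange are $k[X_1+X_2]$ in every characteristic. A component with $\eta_1=\eta_2$ has quotient $\mathbb P^1\times\Gm$, with coordinates $z_1+z_2$ and $Z$. Hence each connected component of $X_q$ is the product of $\Gm$ with a chain of lines. The chain has length $(q\pm1)/2$ for odd $p$, and $q/2$ for $p=2$. The singular locus of $X_q$ is the image of the $\nu_\xi$ with $\xi$ regular.

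The points of $D^2/\langle s\rangle$ are the reducible semisimple representations. Write $\xi=(\psi^{r+b},\psi^b)$ with $0\le r\le q-2$. To the point $Z=z$ of $\nu_\xi$ we attach
\[
\rho(\xi,z)=\ind(\omega_{2f}^{r+1})\otimes\omega_f^b\unr(\sqrt z).
\]
Here $\ind(\omega_{2f}^h)$ is the irreducible representation with determinant $\omega_f^h$ and inertial type $\omega_{2f}^h\oplus\omega_{2f}^{qh}$.

An irreducible two-dimensional representation is determined by its inertial type and its determinant. The exponents of irreducible inertial types are, uniquely, $r+1+(q+1)b$ with $0\le r\le q-1$ and $b$ taken modulo $q-1$. Multiplication by $q$ acts on them by $(r,b)\mapsto(q-1-r,b+r)$, and its orbits correspond to the $s$-orbits of the $\xi$. Thus $X_q(k)$ is in bijection with the semisimple two-dimensional representations, compatibly with twists and determinants.

For regular $\xi$, the two components through $\nu_\xi$, with their other boundary sections removed, form an open subscheme $U_\xi=\Spec B$ of $\widetilde X$. Here $X_1=z_1$ on the first component and $X_2=z_2$ on the second. The map $s:U_\xi\to U_{s\xi}$ exchanges $X_1$ and $X_2$. An element $(\eta,t)\in D$ maps $U_\xi$ to $U_{\xi\eta}$ by $(X_1,X_2,Z)\mapsto(tX_1,tX_2,t^2Z)$. Consider the $D$-equivariant morphism
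\[
L:U=\Bigl(\bigsqcup_{\xi\text{ regular}}U_\xi\Bigr)\Big/\langle s\rangle\longrightarrow X_q .
\]
It is affine. It identifies the singular loci and is \'etale along them. Elsewhere it is a quasi-finite map of smooth surfaces, and so is flat. Hence Lemma \ref{lem:excision} applies to $L$ and to its fibres over points of $D$.

\subsection{The cases $\G=\GL_2$ and $\G=\PGL_2$}
For $\GL_2$, identify the characters of $T(\F_q)$ with $\Gamma^2$. Let $s_0,s_1$ be the simple affine reflections and let $\omega=\begin{psmallmatrix}0&\varpi\\1&0\end{psmallmatrix}$. By Vign\'eras \cite[\S2]{Vig04}, for regular $\xi\in\gamma$ there is an isomorphism $e_\gamma\He\cong M_2(B)$ under which $e_\xi\He e_\xi=B$, with $X_1=e_\xi T_{s_0}T_\omega$, $X_2=e_\xi T_\omega T_{s_0}$ and $Z=e_\xi T_\omega^2$. The simple supersingular module $M(\xi,z)$ corresponds to $B/(X_1,X_2,Z-z)$. The regular blocks for $\PGL_2$ are obtained by imposing $\xi_1\xi_2=1$ and $Z=1$.

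The non-regular blocks have finite global dimension by \eqref{eq:quad} and \eqref{eq:OS}, except for $\PGL_2$ with $p=2$. In that case the only non-regular block is $e_{\mathbf1}\He$, and $k[\Omega]\cong k[\varepsilon]/(\varepsilon^2)$.

\begin{lem}\label{lem:p2}
Let $p=2$ and $\G=\PGL_2$, and let $\mathcal O$ be a Laurent polynomial ring over $k$. Induction is an equivalence $\Ho(k[\Omega]\otimes\mathcal O)\simeq\Ho(e_{\mathbf1}\He\otimes\mathcal O)$.
\end{lem}

\begin{proof}
The algebra $e_{\mathbf1}\He_{x_0}$ is semisimple. By \eqref{eq:OS}, every object is therefore a shift of an induced one. Each double coset $\Omega w\Omega\ne\Omega$ has four elements. Hence the unit of the adjunction is injective with cokernel induced from $\mathcal O$, and this cokernel is trivial. So induction is also fully faithful.
\end{proof}

Let $X_{q,\PGL_2}$ be $\det^{-1}(\psi,1)$ if $p>2$, and $\det^{-1}(\psi,1)\sqcup\Spec k[\varepsilon]/(\varepsilon^2)$ if $p=2$.

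\begin{thm}\label{thm:GL2}
For every $p$ there are equivalences $\Ho(\He_{\GL_2})\simeq\Sing(X_q)$ and $\Ho(\He_{\PGL_2})\simeq\Sing(X_{q,\PGL_2})$. The simple supersingular modules of infinite projective dimension are the $M(\xi,z)$ with $\xi$ regular, and $M(\xi,z)$ is sent to the skyscraper sheaf at $\rho(\xi,z)$.
\end{thm}

\begin{proof}
The functors $M\mapsto e_\xi M$ identify the modules over the regular blocks with the quasi-coherent sheaves on $U$, resp.\ on its fibre over $(\psi,1)$. Now apply Lemmas \ref{lem:excision} and \ref{lem:p2}. The skyscraper sheaf at a singular point is nonzero in the singularity category. Finally, for $\PGL_2$ and $p=2$ the non-regular simple supersingular module is free over $k[\Omega]$, so it is trivial by \eqref{eq:OS}.
\end{proof}

For odd $p$, the map $M(\xi,z)\mapsto\rho(\xi,z)$ is that of \cite{PS}, where it is shown to be Gro{\ss}e-Kl\"onne's when $\Ff$ is an extension of $\mathbb Q_p$. For $p=2$ it is given by the same formula, but we have not compared it with his functor. The extra point of $X_{q,\PGL_2}$ accounts for the trivial character, which has infinite projective dimension when $p=2$.

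\subsection{The case $\G=\SL_2$}
Choose representatives in $\Gamma\times\{1\}$ for $D(k)/D(k)^2$. Let $X'\subset X_q$ and $U'\subset U$ be the unions of the fibres of $\det$ over them. Twisting changes the determinant by a square, so $[X_q/D]=[X'/D[2]]$.

If $p=2$, then $D[2]$ is the group scheme $\mu_2$. We let $\widetilde D=\mathrm{diag}(1,\mu_2)\subset\GL_2$ be a copy of it. If $p>2$, let $\widetilde D\subset\GL_2(k)$ be the dihedral group of order $8$ generated by $\begin{psmallmatrix}1&0\\0&-1\end{psmallmatrix}$ and $\begin{psmallmatrix}0&1\\1&0\end{psmallmatrix}$. It is a double cover of $D[2]$, these matrices mapping to $\unr(-1)$ and to the quadratic character in $\Gamma$ respectively. In both cases $\widetilde D$ is linearly reductive.

A \emph{twisted sheaf} on $[X_q/D]$ is a $\widetilde D$-equivariant sheaf on $X'$ on which the kernel of $\widetilde D\to D[2]$ acts as it does on $k^2$. Twisted representations of stabilisers are defined likewise. Write $\Sing^{\mathrm{tw}}([X_q/D])$ for the singularity category of twisted sheaves. For $1\ne\theta\in\Gamma$, let $\chi_\theta$ be the character of $\He_{\SL_2}$ which extends $\theta$ and kills $T_{s_0}$ and $T_{s_1}$.

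\begin{thm}\label{thm:SL2}
For every $p$ there is an equivalence $\Ho(\He_{\SL_2})\simeq\Sing^{\mathrm{tw}}([X_q/D])$. The $\chi_\theta$ are the simple supersingular modules of infinite projective dimension. They correspond bijectively to the simple twisted sheaves supported at singular points, and $\chi_\theta$, $\chi_{\theta'}$ have the same support if and only if $\theta'=\theta^{\pm1}$.
\end{thm}

\begin{proof}
The block $e_{\mathbf1}\He$ has finite global dimension. By Lemma \ref{lem:excision}, it suffices to identify the modules over the remaining blocks with the twisted sheaves on $U'$.

The components of $U'$ are copies of $\Spec A$. The rule $\xi\mapsto\theta=\xi_1\xi_2^{-1}$ puts their $D[2]$-orbits in bijection with the sets $\gamma=\{\theta^{\pm1}\}$ with $\theta\ne1$. The stabiliser $D_\gamma$ of a component is $\mu_2$ if $\theta^2\neq1$, and is $D[2]$ otherwise. Here $\mu_2$ acts on $A$ through the parity of the degree. In the second case the quadratic character exchanges $X_1$ and $X_2$.

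Every irreducible twisted representation of $D_\gamma$ occurs in $k^2$. These are two characters in the first case, and $k^2$ itself in the second. Hence $A\otimes k^2$ is a finitely generated projective generator for the twisted sheaves on this orbit. Its endomorphism ring is $M_2(A)^{D_\gamma}$, which is isomorphic to its opposite by transposition.

Consider the matrices used in \cite[\S3.2]{Dup26}:
\[
T_{s_0}\mapsto\begin{pmatrix}0&X_1\\X_2&0\end{pmatrix},\qquad T_{s_1}\mapsto\begin{pmatrix}0&X_2\\X_1&0\end{pmatrix}.
\]
They square to zero. The ring $M_2(A)^{\mu_2}$ consists of the matrices with even diagonal entries and odd off-diagonal entries. A basis of it is given by the alternating words in our two matrices, multiplied by the two diagonal idempotents. By \eqref{eq:quad}, sending $e_\theta$ and $e_{\theta^{-1}}$ to these idempotents identifies $e_\gamma\He$ with $M_2(A)^{\mu_2}$ when $\theta^2\neq1$. The quadratic character fixes both matrices and exchanges the idempotents. So when $\theta^2=1$ the alternating words form a basis of $M_2(A)^{D[2]}$, and again $e_\gamma\He\cong M_2(A)^{D_\gamma}$.

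The simple modules supported at the origin are the $\chi_{\theta^{\pm1}}$. They correspond to the irreducible twisted representations of $D_\gamma$, and they are nontrivial because the origin is singular.
\end{proof}

\section{Higher rank}

\subsection{Points of $\Ho(\He)$}

\begin{defn}
A \emph{point} of $\Ho(\He)$ is a thick subcategory $\Pt\subset\Tf$ with the following two properties.
\begin{itemize}
\item[(P1)] Every $K\in\Pt$ is $2$-periodic.
\item[(P2)] There is an integer $j$ such that $[K,-]^*\cong[-,\Sigma^jK]$ as functors on $\Tf$, for every $K\in\Pt$.
\end{itemize}
The point \emph{detects} $N$ if $[N,K]_*\neq0$ for some $K\in\Pt$. We say that $\Ho(\He)$ has \emph{enough points} if every nonzero object of $\Tf$ is detected by a point.
\end{defn}

We need four theorems about a Noetherian local ring $R$ with residue field $\kappa$.
\begin{itemize}
\item[(a)] If $R$ is singular, then $\Ext_R^n(\kappa,\kappa)$ injects into the stable cohomology group $\Hom_{D_{\mathrm{sg}}(R)}(\kappa,\Sigma^n\kappa)$; see \cite{Mar}, and also \cite{AV}.
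\item[(b)] If the Betti numbers of $\kappa$ grow polynomially, then $R$ is a complete intersection \cite{Gul80}.
\item[(c)] If $R$ is a complete intersection of codimension $c$, is complete and contains $\kappa$, then $\kappa[\chi_1,\dots,\chi_c]$ acts centrally on $D^b(R)$ with $\deg\chi_i=2$. Moreover $\Ext^*_R(M,\kappa)$ is finitely generated over this ring for every $M\in D^b(R)$; see \cite{Gul74,AS}.
\item[(d)] If $R$ is Gorenstein and $K\in\thick(\kappa)\subset D_{\mathrm{sg}}(R)$, then the Matlis dual of $[K,-]$ is $[-,\Sigma^{\dim R-1}K]$; see \cite{Aus}.
\end{itemize}

\begin{prop}\label{prop:points}
If $\G$ satisfies {\upshape(S)}, then $\Ho(\He)$ has enough points.
\end{prop}

\begin{proof}
Identify $\Ho(\He)$ with $\Sing(X)$, and let $0\ne N\in\Tf$. An acyclic complex of injectives is contractible if and only if its cycles are injective. This can be tested at closed points, so $N_x\ne0$ for some closed point $x$. The ring $R=\mathcal O_{X,x}$ is then singular. Let $\kappa$ be its residue field, viewed also as a skyscraper sheaf, and put $\mathcal K=\thick(\kappa)\subset\Sing(X)$.

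Taking stalks is compatible with the passage from coherent sheaves to singularity categories \cite[Theorem 6.6]{Kra}. By \eqref{eq:supp}, the objects of $\mathcal K$ are represented by complexes supported at $x$. Hence morphisms to or from them can be computed in $\Sing(R)$.

The ring $\mathcal E=[\kappa,\kappa]\neq0$ is the direct limit of the stable endomorphism rings of the syzygies of $\kappa$. These have finite length over $R$, so $\mathcal E$ is a union of finite-dimensional $\kappa$-algebras. On the other hand $\mathcal E$ is finite over $Z(\He)$. Its centre is therefore a finitely generated $k$-algebra which contains $\kappa$. By the Nullstellensatz, $\kappa=k$. The centre is then algebraic over $k$, hence finite-dimensional, and so is $\mathcal E$.

By Lemma \ref{lem:fin} we have $\mathcal K\subset\Tf$, and $\dim[\kappa,\Sigma^n\kappa]$ grows polynomially. By (a) and (b), $R$ is a complete intersection. By (d), every thick subcategory of $\mathcal K$ satisfies (P2).

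It remains to find such a subcategory which satisfies (P1) and detects $N$. We use Koszul objects, as in \cite{AI}. Completing $R$ does not change morphisms to objects of $\mathcal K$ and does not kill $N_x$, so we may assume that $R$ is complete. Then $N_x$ is represented by a non-free maximal Cohen-Macaulay module $M$. By (c), $\Ext^*_R(M,k)$ is a finitely generated $k[\chi_1,\dots,\chi_c]$-module, and it has infinite length. After a linear change of variables, its support contains the prime $(\chi_2,\dots,\chi_c)$.

Put $K=k\kos(\chi_2,\dots,\chi_c)$. Localising at that prime and applying Nakayama's lemma, we get $\Ext^n_R(M,K)\ne0$ for infinitely many $n$. Hence $[N,K]_*\neq0$. The module $\Ext^*_R(K\kos\chi_1,k)$ is finitely generated and is killed by a power of each $\chi_i$. It is thus bounded, so $K\kos\chi_1$ is perfect. The objects of $\mathcal K$ on which $\chi_1:\mathrm{id}\to\Sigma^2$ is invertible therefore form a point which contains $K$.
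\end{proof}

\subsection{Passing to a Levi subgroup}
Let $P$ be a standard parabolic subgroup with Levi factor $M$. Parabolic induction $I_P$ from $\He_M$-modules to $\He_G$-modules is exact and fully faithful, and it has an exact left adjoint $L_P$ and a right adjoint $R_P$; see \cite[\S2]{Abe} and \cite[\S2]{Dup23}. Hence it is fully faithful on homotopy categories. All three functors preserve finite-dimensionality. For finite-dimensional $\pi$, \cite[Proposition 3.6]{Abe} gives
\begin{equation}\label{eq:abe}
\Ext^i(\pi,I_P\sigma)=\Ext^i(L_P\pi,\sigma),\qquad\Ext^i(I_P\sigma,\pi)=\Ext^i(\sigma,R_P\pi).
\end{equation}

\begin{prop}\label{prop:levi}
If $\Ho(\He_G)$ has enough points, then so does $\Ho(\He_M)$.
\end{prop}

\begin{proof}
It suffices to detect a nonzero $N\in\T_\m$, where $\m$ is a maximal ideal of $Z(\He_M)$. Let $\mathcal S$ be the finite set of simple modules killed by $\m$. The characters of $\Omega_M$ act on $\He_M$ by automorphisms, so we are free to twist $N$ by one of them.

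We claim that after a suitable twist $I_P\sigma$ is simple for every $\sigma\in\mathcal S$. In Abe's classification \cite[\S2]{Abe}, $\sigma$ is attached to a triple $(P',\sigma',Q)$, where $\sigma'$ is a simple supersingular module for the Levi factor of $P'\subset P$. By transitivity of induction, $I_P\sigma$ is the simple $\He_G$-module attached to the same triple whenever the parabolic subgroup $P'(\sigma')$ of $G$ lies in $P$. This holds if $T_{\alpha^\vee(\varpi)}$ acts on $\sigma'$ by a scalar other than $1$, for each simple root $\alpha$ outside $M$ which is orthogonal to the roots of the Levi factor of $P'$. Twisting multiplies this scalar by the value of the character at $\alpha^\vee$. As $\alpha^\vee$ has infinite order in $\Omega_M$, a general character meets these finitely many conditions.

Now let $\pi$ be simple with $\Ext^1(\pi,I_P\sigma)\ne0$ for some $\sigma\in\mathcal S$. By \eqref{eq:abe}, the $\m$-primary part of $L_P\pi$ is nonzero, so $L_P\pi$ has a quotient $\sigma_1\in\mathcal S$. Hence $\pi\cong I_P\sigma_1$. The same argument with $R_P$ applies if $\Ext^1(I_P\sigma,\pi)\ne0$.

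By M\"uller's theorem \cite{Mul}, simple modules with the same central character over a Noetherian ring finite over its centre are linked by a chain of nonsplit extensions. So $I_P\mathcal S$ is a union of fibres of the central character map. By Lemma \ref{lem:fin}, $I_P$ identifies $\T_\m$ with a direct factor of the category $\Tf$ for $G$. Take a point detecting $I_PN$ and intersect it with this factor. The result is a point of $\Ho(\He_M)$ which detects $N$.
\end{proof}

\subsection{The types $A_2$, $B_2$, $G_2$ and $A_3$}
We begin with a statement about finite Hecke algebras.

\begin{prop}\label{prop:finite}
Suppose that $\Phi$ has type $B_2$, $G_2$ or $A_3$, or that it has type $A_2$ and $q>2$. Then there is a finite-dimensional, non-projective, cuspidal $\He_{x_0}$-module $n$ with the following property. If $m$ is finite-dimensional, indecomposable and periodic, and $[n,m]_*\neq0$, then $\thick(m)$ contains an object which is not $2$-periodic.
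\end{prop}

\begin{proof}
Number the simple roots $\alpha_i$ along the Dynkin diagram, and write $s_i$ and $T_i=T_{s_i}$ accordingly. In each case we work in one block $E$ of $\He_{x_0}$.

In type $A_2$, we claim that there is a character $\xi$ of one of two kinds:
\begin{itemize}
\item[(I)] $\xi\circ\alpha_1^\vee=1$ and $\xi\circ\alpha_2^\vee\neq1$;
\item[(II)] $\xi$ has trivial stabiliser in $W_0$ and is nontrivial on every coroot.
\end{itemize}
Put $\mu=\alpha_1+2\alpha_2$. If $q\ne4$, then $\psi\circ\mu$ is of kind (I). If $q=4$ and $\mu\in3X^*(\mathbf T)$, then $\psi\circ(\mu/3)$ is of kind (I). Otherwise $\psi\circ(\alpha_1+\alpha_2)$ is of kind (II). Indeed, a nontrivial element of $W_0$ moves $\alpha_1+\alpha_2$ by a root, twice a root, or a conjugate of $\pm\mu$, and none of these is divisible by $3$.

\smallskip
\emph{Case 1: types $B_2$ and $G_2$.} The algebra $e_{\mathbf1}\He_{x_0}$ is the $0$-Hecke algebra of a dihedral group of order $2h$, with $h\in\{4,6\}$. Its only non-simple block $E$ has two simple modules. Its indecomposable projectives are uniserial of length $h-1$, with alternating composition factors \cite{Nor,Fay}. Since $h-1$ is odd, $\Sigma^{-2}$ changes the top of every non-projective indecomposable module. All $E$-modules are cuspidal, so we may take $n$ to be simple.

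\smallskip
\emph{Case 2: type $A_3$, and type $A_2$ with $\xi$ of kind {\upshape(I)}.} We first show that $E$ has the following shape. Its simple modules are the vertices of a tree $\Delta$ of type $\widetilde D_4$ or $\widetilde D_5$. The projective cover of a vertex $i$ has three radical layers: $i$, the sum of the neighbours of $i$, and $\nu(i)$. Here $\nu$ is an automorphism of $\Delta$ which preserves both classes of its bipartition.

In type $A_2$, take $E=e_\gamma\He_{x_0}$, where $\gamma=\{\xi,s_2\xi,s_1s_2\xi\}$. By \eqref{eq:quad}, $E$ has five characters. Two of them, $a_0$ and $a_1$, lie over $\xi$ and have $T_1=0$ and $T_1=-1$. One, $b$, lies over $s_2\xi$. The last two, $c_0$ and $c_1$, lie over $s_1s_2\xi$ and have $T_2=0$ and $T_2=-1$. If $v\in ke_\xi+kT_1e_\xi$ is the idempotent belonging to $a_i$, then $Ev$ has basis $v,T_2v,T_1T_2v$. By the braid relation it is uniserial with factors $a_i,b,c_i$. The case of $c_i$ is symmetric. The module $Ee_{s_2\xi}$ has dimension $6$, top and socle $b$, and middle layer $a_0\oplus a_1\oplus c_0\oplus c_1$. So $\Delta=\widetilde D_4$, and $\nu$ exchanges $a_i$ and $c_i$.

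Let $n$ have top $b$ and socle $a_0\oplus c_0$. Both $T_1$ and $T_2$ act nontrivially on a vector of weight $s_2\xi$ in $n$. So over each rank one subalgebra, $n$ is the sum of a two-dimensional projective module and a character of a semisimple block. Hence $n$ is cuspidal.

In type $A_3$, let $E$ be the non-simple block of $e_{\mathbf1}\He_{x_0}$. Its characters are $S_1,S_2,S_3,S_{12},S_{13},S_{23}$, where the subscript lists the $i$ with $T_i=-1$. By \cite[Theorem 5.1]{Fay}, the quiver of $E$ is the double of the tree with edges
\[
S_1-S_2,\qquad S_3-S_2,\qquad S_2-S_{13},\qquad S_{13}-S_{12},\qquad S_{13}-S_{23}.
\]
The dimensions of the projectives are the sizes of the descent classes \cite{Nor}, namely $5$ for $S_2,S_{13}$ and $3$ for the others. Their socles are given by the diagram automorphism $1\leftrightarrow3$ \cite{Fay}. This is the required shape, with $\Delta=\widetilde D_5$.

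Let $n=kv\oplus kv'$, where $-T_2$ fixes $v$ and kills $v'$, while $-T_1$ and $-T_3$ send both $v$ and $v'$ to $v'$. It has top $S_2$ and socle $S_{13}$. Over each of the two subalgebras of type $A_2$ it is indecomposable of dimension $2$, hence projective. The other proper $e_{\mathbf1}\He_J$ are semisimple. So $n$ is cuspidal.

We now treat the two algebras together. A non-projective indecomposable module is killed by the square of the radical, and its top lies in one class of the bipartition. It is thus a representation of one of the two bipartite orientations of $\Delta$. Let $Q$ be the orientation for which $n$ is a representation.

Write $(u;v)$ for the dimension vectors of the top and the radical. The syzygy of a module of type $(u;v)$ has type $(\mathsf Au-v;\nu u)$, unless it is simple, where $\mathsf A$ is the adjacency matrix. Let $\delta$ be the null root, so that $\mathsf A\delta=2\delta$. Taking syzygies changes $(t_0,t_1)=(\delta\cdot u,\delta\cdot v)$ into $(2t_0-t_1,t_0)$. It follows that simple modules are not periodic, and then that periodic indecomposable modules have $t_0=t_1$. In other words they have defect zero, and so they are regular representations.

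Put $n_i=\Sigma^{-2i}n$. By the formula above, the types of the $n_i$ run through the cycle
\[
(b;a_0+c_0),\ (b;a_1+c_1),\qquad\text{resp.}\qquad(S_2;S_{13}),\ (S_2;S_1+S_3),\ (S_{12}+S_{23};S_{13}).
\]
Each cycle is an orbit of the Coxeter transformation of $Q$ and has sum $\delta$. Hence the $n_i$ are the regular simple modules of a tube of rank $2$, resp.\ $3$ \cite{DR}.

Let $m$ be as in the statement. After a shift, it is a regular representation of $Q$. We claim that
\[
[n_i,m]=\Hom_Q(n_i,m),\qquad[n_i,\Sigma m]=\Ext^1_Q(n_i,m).
\]
For the first equality, the bipartition forces any map from $n_i$ to the projective cover of $m$ to land in the socle, which maps to zero in $m$. For the second, an extension of $n_i$ by $m$ has its top in one class and its socle in the other. It therefore has no projective summand and is a representation of $Q$.

Since $[n,m]_*\neq0$, and distinct tubes have neither homomorphisms nor extensions between them, $m$ lies in the tube of the $n_i$. It has a simple regular socle, so $[n_i,m]\ne0$ for exactly one of the $n_i$. As $\Sigma^{-2}$ permutes these without fixed points, $m$ is not $2$-periodic.

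\smallskip
\emph{Case 3: type $A_2$ with $\xi$ of kind {\upshape(II)}.} Take $E=e_\gamma\He_{x_0}$ with $\gamma=W_0\xi$. Its six primitive idempotents correspond to the Weyl chambers, and it has one basis element for each ordered pair of chambers. By \eqref{eq:quad}, the product of two composable basis elements is again a basis element if no wall is crossed twice, and is zero otherwise. Label the chambers by the signs of $\alpha_1,\alpha_2,-\alpha_1-\alpha_2$. All sign vectors occur except $(+,+,+)$ and $(-,-,-)$, which we abbreviate to $+$ and $-$.

Let $\Pi$ be the path algebra of the oriented cycle with two vertices, and put $\mathbb B=\Pi^{\otimes3}$. This algebra has finite global dimension. It is finite and free over $k[y_1,y_2,y_3]$, where $y_i$ is the sum of the two cycles of length two in the $i$-th factor. Its vertices $e_{\mathbf v}$ are indexed by all eight sign vectors. Put
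\[
e=1-e_+-e_-,\qquad\widetilde E=e\mathbb Be,\qquad M_\pm=e\mathbb Be_\pm .
\]
The description above says that $E=\widetilde E/(y_1,y_2,y_3)$.

The simple $\mathbb B$-modules at $+$ and $-$ have Koszul resolutions, which are tensor cubes of the two-term resolutions over $\Pi$. Multiplying them by $e$ gives exact sequences
\[
0\to M_-\to P_2\to P_1\to M_+\to0,\qquad0\to M_+\to P_1\to P_2\to M_-\to0 .
\]
Here $P_j$ is the sum of the projective modules $e\mathbb Be_{\mathbf v}$ for which $\mathbf v$ has $j$ minus signs. Splice these into an acyclic complex $P_\bullet$ of period $4$.

The $\mathbb B$-duals of the two Koszul complexes resolve the simple right modules at $-$ and $+$. The complex $\Hom(P_\bullet,e\mathbb Be_{\mathbf v})$ is obtained by multiplying these duals by $e_{\mathbf v}$ and splicing. It is therefore exact for $\mathbf v\ne\pm$, and for $\mathbf v=+$ it has one-dimensional cohomology in each period. So $P_\bullet$ is totally acyclic, and the graded endomorphism ring of $M_+$ in $D_{\mathrm{sg}}(\widetilde E)$ is the graded field $k[t^{\pm1}]$ with $\deg t=4$.

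Every finitely generated $\widetilde E$-module has the form $eY$ for a finitely generated $\mathbb B$-module $Y$. Since $\mathbb B$ has finite global dimension, the modules $M_+$ and $M_-\cong\Sigma^{-2}M_+$ generate $D_{\mathrm{sg}}(\widetilde E)$. Consequently every object of $D_{\mathrm{sg}}(\widetilde E)$ is a finite direct sum of shifts of $M_+$.

Put $n=E\otimes_{\widetilde E}M_+$ and $n'=E\otimes_{\widetilde E}M_-$. The complex $E\otimes_{\widetilde E}P_\bullet$ is a complete resolution of $n$, so $n'\cong\Sigma^{-2}n$. Both modules have Loewy length two, hence no projective summands, and their tops differ. So $n$ is not $2$-periodic. Of any two adjacent chambers, one has one minus sign and the other has two, and the arrow from the first to the second is nonzero on $n$. Hence $n$ is cuspidal.

Finally, suppose that $[n,m]_*\ne0$. This group is the cohomology of $\Hom_{\widetilde E}(P_\bullet,m)$, so $m$ is nonzero in $D_{\mathrm{sg}}(\widetilde E)$. A shift of $M_+$ is then a summand of $m$ in that category. The functor $E\otimes^{\mathbf L}_{\widetilde E}-$ descends to singularity categories, so a shift of $n$ is a summand of $E\otimes^{\mathbf L}_{\widetilde E}m$. The cohomology modules of this Koszul complex are direct sums of copies of $m$. Therefore $n\in\thick(m)$.
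\end{proof}

\begin{cor}\label{cor:irred}
Under the hypotheses of Proposition \ref{prop:finite}, $\Ho(\He)$ does not have enough points.
\end{cor}

\begin{proof}
Put $N=\Ind_{x_0}n$. By Proposition \ref{prop:green}(i), $[N,N]$ is nonzero and finite-dimensional, so $0\ne N\in\Tf$. Suppose that $\Pt$ is a point and that $K\in\Pt$ satisfies $[N,K]_*\neq0$.

Represent $K$ by a Gorenstein projective module. Such a module is projective over the regular ring $k[\Lambda]$, so $K\kos(\Lambda-1)=K\otimes_{k[\Lambda]}k$. By \eqref{eq:kos}, we may thus assume that $\Lambda$ acts trivially on the module $K$.

Since $K\in\Tf$, its restriction to $\He_{x_0}$ is stably isomorphic to a finite-dimensional module $m_0$, and $m_0$ is $2$-periodic by (P1). The $\He_{x_0}^\dagger$-module $n$ has a finite resolution by copies of $n\otimes k[\Lambda]$. Adjunction therefore gives $[n,m_0]_*\ne0$ over $\He_{x_0}$. Choose an indecomposable summand $m$ of $m_0$ with $[n,m]_*\ne0$. It is periodic, because $\Sigma^2$ permutes the summands of $m_0$. By Lemma \ref{lem:periodic} it is cuspidal.

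By Proposition \ref{prop:green}(ii), $\Ind_{x_0}m$ is a summand of $K$ and so lies in $\Pt$. Hence every $m'\in\thick(m)$ is cuspidal and has $\Ind_{x_0}m'\in\Pt$. By (P1) and Proposition \ref{prop:green}(i), every such $m'$ is $2$-periodic. This contradicts Proposition \ref{prop:finite}.
\end{proof}

\subsection{The type $A_1\times A_1$}
Here the obstruction is (P2). Let $\iota$ be the involution of $\He$ which fixes $T(\F_q)$, multiplies $T_\omega$ by $\epsilon_C(\omega)$ for $\omega$ of length zero, and sends $T_se_\xi$ to $-(T_s+1)e_\xi$ or $-T_se_\xi$ in the two cases of \eqref{eq:quad}. For semisimple $\G$ this is the involution $\iota_C$ of \cite{OS}. Theorem 0.2 there says that $\RHom_\He(V,\He)\cong\Sigma^{-d}(\iota^*V)^*$ for finite-dimensional $V$, where $d=\dim\mathbf T$.

Now let $\G$ be reductive, and suppose that its connected centre acts trivially on $V$. Apply that theorem to the quotient of $\G$ by the connected centre, and change rings along the regular sequence $\Lambda-1$. This gives the same formula for $V$. By Buchweitz's comparison of Tate cohomology with Tate homology \cite[\S6.2]{Buch}, it follows that
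\[
[V,-]^*\cong[-,\Sigma^{d-1}\iota^*V]
\]
on compact objects. Comparing with (P2) and using Yoneda's lemma, we obtain:
\begin{equation}\label{eq:CY}
\text{if such a module $V$ lies in a point, then $\iota^*V$ is a shift of $V$.}
\end{equation}

\begin{prop}\label{prop:A1A1}
If $\Phi=\{\pm\alpha,\pm\beta\}$ has type $A_1\times A_1$ and $q>3$, then $\Ho(\He)$ does not have enough points.
\end{prop}

\begin{proof}
Let $\alpha'\in\{\alpha,\alpha/2\}$ be primitive in $X^*(\mathbf T)$, and put $\xi=\psi\circ\alpha'$. As $\psi^2\ne1$, we have $\xi\circ\alpha^\vee\ne1$ and $s_\alpha\xi=\xi^{-1}\neq\xi$. The character $\xi$ is trivial on $\beta^\vee$ and on the connected centre. We work in $H=e_\gamma\He$, where $\gamma=\{\xi^{\pm1}\}$.

The two simple reflections attached to $\alpha$ give elements $T_0,T_1\in H$ of square zero. The two attached to $\beta$ give idempotents $a,b$ of the form $-e_\gamma T_s$. These commute with $T_0$, $T_1$ and $e_{\xi^{\pm1}}$. We choose the names so that $T_0$ and $a$ lie in $\He_{x_0}$.

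Let $\omega$ have length zero. Conjugation by $T_\omega$ exchanges $e_\xi$ and $e_{\xi^{-1}}$ exactly when $\omega$ reverses the $\alpha$-direction. It fixes or exchanges $T_0$ and $T_1$, up to factors in $T(\F_q)$. It exchanges $a$ and $b$ when $\omega$ reverses the $\beta$-direction, and fixes them otherwise. Hence
\[
y=(T_0T_1)^{q-1}+(T_1T_0)^{q-1},\qquad z=(a-b)^2
\]
are central. The bases of alternating words show that $H$ is finite and free over $k[\Lambda][y,z]$. Put $c=(e_\xi-e_{\xi^{-1}})(ab-ba)$. A check on generators gives
\[
ch=\iota(h)c\quad(h\in H),\qquad c^2=z(z-1).
\]

Let $\chi$ be the character of $\He_{x_0}$ over $\xi$ with $T_0=0$ and $a=1$. It is not projective. Put
\[
N=(\He\otimes_{\He_{x_0}}\chi)\kos(\Lambda-1,y,z)\in\Tf .
\]
Extend $\chi$ by $T_1=0$, $b=1$ and the trivial character of $\Lambda$, and induce it to $H$. The resulting module $\sigma$ is killed by $\Lambda-1$, $y$ and $z$, and has $\chi$ as a summand over $\He_{x_0}$. So $[N,\sigma]_*\ne0$, and in particular $N\neq0$.

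Suppose that $\Pt$ is a point and that $K\in\Pt$ satisfies $[N,K]_*\ne0$. Replacing $K$ by $e_\gamma(K\oplus\Sigma K)$, we may take it to be a finitely generated Gorenstein projective $H$-module. It is then projective over $k[\Lambda][y,z]$. Put $K_1=K/(\Lambda-1,y)K$. This module lies in $\Pt$ and is free of finite rank over $k[z]$. By \eqref{eq:kos} we have $[N,K_1]_*\ne0$.

Some nonzero $f\in k[z]$ kills $K_1$ in $\Ho(\He)$. So $K_1$ is a summand of the finite-dimensional module $K_1/fK_1\in\Pt$. By \eqref{eq:CY} it follows that $\iota^*K_1\in\Pt$. The exact sequence
\[
0\to\iota^*K_1\xrightarrow{\ c\ }K_1\to V\to0
\]
now shows that the finite-dimensional module $V=K_1/cK_1$ lies in $\Pt$. The module $K_1/c^2K_1$ is an extension of $V$ by $\iota^*V$, and $c^2$ is nilpotent on $N$. By \eqref{eq:kos} and \eqref{eq:CY}, we conclude that $[N,V]_*\ne0$.

In $H/cH$, the elements $ab$, $(1-a)(1-b)$ and $z$ are orthogonal central idempotents with sum $1$. Write $V=V_1\oplus V_0\oplus V'$ accordingly. Since $z=1$ on $V'$, we have $[N,V']_*=0$. For $i=0,1$, the module $V_i$ lies in $\Pt$, so $\iota^*V_i$ is a shift of $V_i$. But the central idempotent $a$ of $e_\gamma\He_{x_0}$ acts as $i$ on $V_i$ and as $1-i$ on $\iota^*V_i$. Hence $V_i$ is zero in $\Ho(\He_{x_0})$. Since $N$ is built from a module induced from $\He_{x_0}$, this gives $[N,V_i]_*=0$. Thus $[N,V]_*=0$, a contradiction.
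\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thmB}]
Suppose first that $\G$ satisfies (S). By Propositions \ref{prop:points} and \ref{prop:levi}, $\Ho(\He_M)$ has enough points for every standard Levi subgroup $M$. By Corollary \ref{cor:irred} and Proposition \ref{prop:A1A1}, no such $M$ has type $B_2$, $G_2$ or $A_3$. Type $A_2$ can occur only if $q=2$, and type $A_1\times A_1$ only if $q\le3$. For $q>3$ this leaves no room for two simple roots. Every irreducible root system other than $A_1$ and $A_2$ has a subdiagram of type $B_2$, $G_2$ or $A_3$. This proves necessity in (i) and (ii).

For sufficiency, a torus has $\Ho(\He)=0=\Sing(\Spec k)$. A group of semisimple rank one is the product of a split torus with $\GL_2$, $\PGL_2$ or $\SL_2$. The torus factor tensors each block with a finite product of Laurent polynomial rings. It suffices to show that each block has the homotopy category of a commutative Gorenstein $k$-algebra.

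For $\GL_2$ and $\PGL_2$ this follows from the descriptions $M_2(B)$ and $M_2(A)$ of the regular blocks, together with Lemma \ref{lem:p2}.

For $\SL_2$, and for type $A_2$ with $q=2$, Corollary \ref{cor:vertices} applies. In the latter case this is because the torsion of $\Omega$ has order dividing $3$. The blocks of the algebras $\He_x$ are then $k$, $k[\varepsilon]/(\varepsilon^2)$ and $R=\Pi/\mathrm{rad}^2\Pi$, where $\Pi$ is the path algebra of the oriented cycle with two vertices. Only $R[\Lambda]$ needs comment. Apply Corollary \ref{cor:vertices} to a regular block for the product of $\PGL_2$ with a torus having cocharacter lattice $\Lambda$, over a field whose residue field has $p^2$ elements. In that block, $e_\gamma\He_C^\dagger=M_2(k)[\Lambda]$ and $e_\gamma\He_{x_0}=R$. We obtain
\[
\Ho(R[\Lambda])\simeq\Ho(M_2(A)[\Lambda])\simeq\Sing(\Spec A[\Lambda]).\qedhere
\]
\end{proof}

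\begin{rem}\label{rem:open}
The bound in Theorem \ref{thmB}(i) cannot be lowered. For $q=2$ the group $\GL_3$ satisfies (S). For $q=3$ and $\G=\PGL_2\times\PGL_2$, every character of $T(\F_q)$ is trivial on the coroots, so $\Ho(\He)=0$.

Our proof decides (S) except when $q\le3$ and $\Phi$ is reducible with all components of type $A_1$, or of types $A_1$ and $A_2$ if $q=2$. We do not classify these remaining groups. Theorem \ref{thmB} concerns schemes. It does not exclude a description by stacks in higher rank, since equivariant sheaves need not satisfy (P1) or (P2).
\end{rem}

\end{document}
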